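\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The second Robin eigenvalue of symmetric convex sets]{A Szeg\H{o}--Weinberger inequality for all negative Robin parameters on symmetric convex planar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freitas and Laugesen proved that the disk of radius $R$ maximizes the second Robin eigenvalue among planar domains of the same area, when the boundary parameter lies in $[-3/(2R),0]$. For large negative parameters, annuli beat the disk. We prove that the disk is the unique maximizer for \emph{every} negative parameter, among convex sets invariant under a non-trivial rotation. This class contains all centrally symmetric convex sets. The proof combines the method of interior parallels with a Steiner--type inequality for the polar moment of inertia.
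\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
In this paper we study a sharp upper bound for the second eigenvalue of the Robin problem
\[
\left\{\begin{array}{rcll}
-\Delta u&=&\lambda\,u,&\text{in }\Omega,\\
\langle\nabla u,\nu\rangle+\alpha\,u&=&0,&\text{on }\partial\Omega.
\end{array}\right.
\]
Here $\Omega\subset\mathbb R^2$ is a bounded Lipschitz domain, $\nu$ is its outer unit normal and $\alpha\le 0$. The eigenvalues, repeated according to multiplicity, are denoted by
\[
\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\lambda_3(\Omega;\alpha)\le\dots
\]
and $\Omega^*$ stands for a disk with the same area as $\Omega$.

We begin with the first eigenvalue. Bareket \cite{Ba} conjectured in 1977 that $\lambda_1(\Omega;\alpha)\le\lambda_1(\Omega^*;\alpha)$ for $\alpha<0$. Freitas and Krej\v{c}i\v{r}\'ik \cite{FK} proved this for small $|\alpha|$, and disproved it for large $|\alpha|$ by means of annuli. Attention has since turned to convex and to simply connected sets. If one fixes the perimeter in place of the area, the disk is optimal for every $\alpha<0$ by \cite{AFK}; see \cite{BFNT,Bal} for higher dimensions.

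\subsection{The second eigenvalue}
For $\alpha=0$, the inequality
\begin{equation}\label{main}
\lambda_2(\Omega;\alpha)\le\lambda_2(\Omega^*;\alpha)
\end{equation}
is the classical theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{We}. The problem of extending it to a range of negative parameters was posed in \cite[Open Problem 4.41]{BFK}. Freitas and Laugesen obtained such a range in every dimension. In the plane, their result reads as follows.

\begin{thm}[{\cite[Theorem A]{FL}}]\label{thm:FL}
Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain of area $\pi R^2$ and let $-3/(2R)\le\alpha\le0$. Then \eqref{main} holds, with equality if and only if $\Omega$ is a disk.
\end{thm}

The value $\alpha=-1/R$ corresponds to Brock's inequality \cite{Br} for the Steklov problem. A version with the parameter scaled by the perimeter is in \cite{FL2}, while \cite{LWW} treats curved spaces and \cite{CSZ} treats stability.

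Some restriction is necessary, because annuli violate \eqref{main} for large $|\alpha|$, see \cite{FL}. This leads to the counterpart of Bareket's problem for the second eigenvalue:
\begin{center}
\emph{does \eqref{main} hold for every $\alpha<0$, when $\Omega$ is convex?}
\end{center}
Three known results point in this direction. Laugesen \cite[Theorem 3.4]{La} proved that the square maximizes $\lambda_2$ among rectangles of given area, for every $\alpha\le0$. For a fixed smooth convex set, the asymptotics of Pankrashkin and Popoff \cite{PP} give \eqref{main} for $|\alpha|$ above a threshold which depends on the set. Finally, Krej\v{c}i\v{r}\'ik and Lotoreichik \cite{KL} recently solved the analogous problem in the \emph{exterior} of a convex planar set.

\subsection{Main results}
We answer the question for all parameters, under a symmetry assumption.

\begin{defn}
A set $\Omega\subset\mathbb R^2$ is \emph{symmetric of order $N$} if it is invariant under the rotation of angle $2\pi/N$ about some point.
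\end{defn}

\begin{thm}\label{thm:main}
Let $\Omega\subset\mathbb R^2$ be an open bounded convex set, symmetric of some order $N\ge2$. Then
\[
\lambda_2(\Omega;\alpha)\le\lambda_2(\Omega^*;\alpha),\qquad\text{for every }\alpha\le0.
\]
For each such $\alpha$, equality holds if and only if $\Omega$ is a disk.
\end{thm}

No smoothness of the boundary is required. Convexity cannot simply be dropped, since annuli are symmetric of every order. We expect the symmetry to be unnecessary, but we do not prove this: \emph{the question for general convex sets is not settled here}.

The theorem can be rephrased in terms of a Steklov problem. For $k>0$, let $\sigma_1(\Omega;k)\le\sigma_2(\Omega;k)\le\dots$ be the eigenvalues of
\[
-\Delta u+k^2u=0\ \text{ in }\Omega,\qquad\langle\nabla u,\nu\rangle=\sigma\,u\ \text{ on }\partial\Omega.
\]
We write $I_m$ for the modified Bessel function of the first kind of order $m$.

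\begin{cor}\label{cor:steklov}
Let $\Omega$ be as in Theorem \ref{thm:main}, with area $\pi R^2$. For every $k>0$ we have
\[
\sigma_2(\Omega;k)\le\sigma_2(\Omega^*;k)=\frac{k\,I_1'(kR)}{I_1(kR)},
\]
with equality if and only if $\Omega$ is a disk.
\end{cor}

Our proof is based on the \emph{method of interior parallels} of Makai \cite{Ma}, P\'olya \cite{Po} and Payne and Weinberger \cite{PW}. This method was applied to negative Robin parameters in \cite{AFK,BFNT,FK}. As in Hersch's work on symmetric membranes \cite{He}, the symmetry gives orthogonality to the first eigenfunction.

Interior parallels are naturally adapted to a perimeter constraint. At fixed area, the excess of perimeter produces an error with the wrong sign. We compensate it by multiplying a function of the distance from the boundary by the position vector $x$. The resulting weight $|x|^2$ tends to be large where the boundary is more curved, and Proposition \ref{prop:round} shows that this gain beats the error, provided the set is not too elongated. Together with the Steiner--type inequality of Proposition \ref{prop:steiner}, this handles all parameters at once. For elongated sets we use instead the weight $\sinh^2x_1$, which concentrates at the two tips.

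\subsection{Plan of the paper}
Section \ref{sec:prelim} contains the notation and some elementary facts. In Section \ref{sec:disk} we collect the properties of the disk that we need. Section \ref{sec:geom} contains three geometric inequalities, none of which involves the Robin parameter. The main results are proved in Section \ref{sec:proof}. A trigonometric inequality is deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We denote by $B$ the unit disk centered at the origin and by $ds$ the arclength measure. For an open bounded convex set $\Omega$, we let $d(x)$ be the distance of $x\in\Omega$ from $\partial\Omega$. This function is concave and $|\nabla d|=1$ almost everywhere. We set
\[
r=\max_\Omega d,\qquad M=\max_{\overline\Omega}|x|,\qquad\Omega_t=\{x\in\Omega\,:\,d(x)>t\}.
\]
Let $h(\theta)=\sup_{x\in\Omega}(x_1\cos\theta+x_2\sin\theta)$ be the support function, which is Lipschitz. We will use the four quantities
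\begin{equation}\label{four}
\begin{aligned}
L&=\int_{\partial\Omega}ds=\int_0^{2\pi}h\,d\theta,&\qquad A&=|\Omega|=\frac12\int_0^{2\pi}(h^2-h'^2)\,d\theta,\\
\mathcal I&=\int_{\partial\Omega}|x|^2\,ds=\int_0^{2\pi}(h^3-h\,h'^2)\,d\theta,&\qquad\mathcal J&=\int_0^{2\pi}(h^2+h'^2)\,d\theta.
\end{aligned}
\end{equation}
For smooth sets with positive curvature, these formulas follow from $ds=(h+h'')\,d\theta$ and $|x|^2=h^2+h'^2$. In this case $\mathcal J$ is the boundary integral of $|x|^2$ times the curvature. The general case follows by approximation: under Hausdorff convergence of convex sets, the arclength measures converge weakly and the functions $h'$ converge boundedly almost everywhere. In particular, all four quantities are continuous. We refer to \cite{Sc} for the basic facts on convex sets.

The center of symmetry of a symmetric set is always taken to be the origin. Thanks to the scaling law
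\[
\lambda_j(t\,\Omega;\alpha/t)=t^{-2}\,\lambda_j(\Omega;\alpha),\qquad t>0,
\]
it is enough to consider sets of area $\pi$. For $N\ge 2$, we denote by $\mathcal K_N$ the class of open bounded convex sets of area $\pi$ which are symmetric of order $N$.

\subsection{First properties}

\begin{lem}\label{lem:basic}
Let $\Omega\in\mathcal K_N$. Then $r=d(0)=\min h\le1$ and $r\,L\le2\pi$. Moreover:
\begin{enumerate}
\item[(i)] if $N\ge3$, then $M\le2$ and $r>3/4$;
\item[(ii)] if $N=2$, then $2\,r\,M\le\pi$ and $L\le4\,(M+r)$.
\end{enumerate}
\end{lem}

\begin{proof}
The origin is the average of the orbit of any point. By concavity, $d$ is maximal at the origin, so that $r=d(0)=\min h$. Comparing areas gives $r\le1$. We also have
\[
2\pi=\int_{\partial\Omega}\langle x,\nu\rangle\,ds\ge r\,L.
\]
Now take a supporting line at distance $r$ from the origin, together with its rotated copies.

If $N\ge3$, these lines bound a regular $N$-gon containing $\Omega$. Hence $M\le r/\cos(\pi/N)\le2$ and $\pi\le N\tan(\pi/N)\,r^2\le3\sqrt3\,r^2$, which gives (i).

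If $N=2$, they bound a strip of width $2r$. Thus $\Omega$ lies in a rectangle with sides $2r$ and $2M$, which gives the bound on $L$. Moreover, $\overline\Omega$ contains a rhombus with diagonals $2r$ and $2M$, whose area is $2\,r\,M$.
\end{proof}

We now describe how a convex polygon $P$ evolves under interior parallels. For $0\le t<r$, the set $P_t$ is a convex polygon depending continuously on $t$. Its number of sides changes only finitely many times. Let $v_i$ be its vertices, $2\phi_i\in(0,\pi)$ its exterior angles and $b_i$ the outer unit bisectors at the vertices. Away from the exceptional times the angles are constant, and
\begin{equation}\label{velocity}
\frac{dv_i}{dt}=-\frac{b_i}{\cos\phi_i}.
\end{equation}
Each side moves inwards with unit speed, and gets shorter at its endpoint $v_i$ at the rate $\tan\phi_i$. Therefore, for every $g\in C^1(\mathbb R^2)$,
\begin{equation}\label{evolution}
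-\frac{d}{dt}\int_{\partial P_t}g\,ds=\int_{\partial P_t}\langle\nabla g,\nu\rangle\,ds+\sum_i2\tan\phi_i\;g(v_i).
\end{equation}

\begin{lem}\label{lem:summand}
Let $P$ be a convex polygon and $0\le t<r$. Then $P$ contains a translate of $P_t$ on which the coordinate $x_1$ has the same supremum as on $P$.
\end{lem}

\begin{proof}
Each side of $P_t$ has the same outer normal as a side of $P$, and it is not longer than that side. The differences of corresponding side vectors sum to zero, where a missing side counts as the zero vector. Hence they are the side vectors of a compact convex polygon $Z$, possibly degenerate. After a translation of $Z$, we have $\overline P=\overline{P_t}+Z$. It suffices to translate $P_t$ by a point of $Z$ with maximal first coordinate.
\end{proof}

\section{Exact solutions in the disk}\label{sec:disk}

For $k>0$ and $m=0,1,2,\dots$ we set
\[
s_m(k)=\frac{k\,I_m'(k)}{I_m(k)}=\min_{\psi(1)=1}\int_0^1\left(\psi'^2+\frac{m^2}{\varrho^2}\,\psi^2+k^2\psi^2\right)\varrho\,d\varrho.
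\]
This is strictly increasing in $m$. As a function of $k$, it increases strictly from $m$ to $+\infty$. By separation of variables, the negative Robin eigenvalues of $B$ with parameter $-\sigma$ are the numbers $-k^2$ such that $s_m(k)=\sigma$ for some $m$. The first one corresponds to $m=0$. If $\sigma>1$, the next two correspond to $m=1$.

From now on, the numbers $\sigma>1$ and $k>0$ are linked by $\sigma=s_1(k)$, so that
\begin{equation}\label{disk}
\lambda_2(B;-\sigma)=\lambda_3(B;-\sigma)=-k^2.
\end{equation}

\begin{lem}\label{lem:profile}
For $0\le\varrho\le1$, let
\[
f(\varrho)=\frac{I_1(k\varrho)}{\varrho\,I_1(k)}\qquad\text{and}\qquad E(\varrho)=f'(\varrho)^2+k^2f(\varrho)^2.
\]
Then $f(0)>0$ and $f(1)=1$. The function $E$ is positive and increasing, and
\[
\int_0^1E\,\varrho^3\,d\varrho=\sigma-1,\qquad\int_0^1E\,\varrho\,d\varrho=\sigma-f(0)^2.
\]
\end{lem}

\begin{proof}
The function $f$ is a power series in $\varrho^2$ with positive coefficients, which gives the first assertions. Bessel's equation reads $\varrho f''+3f'=k^2\varrho f$. Thus
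\[
E\,\varrho^3=(\varrho^3ff')'\qquad\text{and}\qquad E\,\varrho=(\varrho ff'+f^2)'.
\]
We integrate and use that $f'(1)=\sigma-1$.
\end{proof}

\begin{lem}\label{lem:riccati}
We have $k^2+1<\sigma^2+\dfrac98\,\sigma-\dfrac14$.
\end{lem}

\begin{proof}
Write $s=s_1(k)$. Bessel's equation gives $k\,s'=k^2+1-s^2$. The function
\[
\psi(k)=s^2+\frac98\,s-\frac54-k^2
\]
tends to $7/8$ as $k$ goes to $0$. At a zero of $\psi$ we have $k\,s'=\frac98s-\frac14$, and so
\[
k\,\psi'=\left(2s+\frac98\right)\left(\frac98s-\frac14\right)-2\left(s^2+\frac98s-\frac54\right)=\frac{16s^2-95s+142}{64}.
\]
This is positive, because $95^2=9025<9088=4\cdot16\cdot142$. Hence $\psi$ cannot have a first zero, and it stays positive.
\end{proof}

\section{Geometric estimates}\label{sec:geom}

\subsection{A Steiner--type inequality}
The first estimate bounds the polar moment of inertia of a boundary layer. It needs no symmetry, and it is an identity for disks.

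\begin{prop}\label{prop:steiner}
Let $\Omega\subset\mathbb R^2$ be an open bounded convex set. For $0\le T\le r$ we have
\begin{equation}\label{steiner}
\int_{\{d<T\}}|x|^2\,dx\le\mathcal I\,T-(\mathcal J+4A)\,\frac{T^2}{2}+L\,T^3-\frac\pi2\,T^4.
\end{equation}
\end{prop}

\begin{proof}
By approximating $\Omega$ from outside, we may assume that it is a polygon. Let $A(t)$, $L(t)$, $\mathcal I(t)$ and $\mathcal J(t)$ be the quantities \eqref{four} for $\Omega_t$. They are continuous and piecewise smooth on $[0,r)$. We set
\[
\varepsilon_i=2\,(\tan\phi_i-\phi_i)\ge0.
\]
We have $A'=-L$, $\sum_i2\phi_i=2\pi$ and $\mathcal J=\sum_i2\phi_i|v_i|^2$. Thus \eqref{evolution}, with $g=1$ and $g=|x|^2$, gives
\begin{equation}\label{LI}
L'+2\pi=-\sum_i\varepsilon_i,\qquad\mathcal I'+\mathcal J+4A=-\sum_i\varepsilon_i\,|v_i|^2.
\end{equation}
Next we differentiate $\mathcal J$. Let $\tau_i$ be the unit vector pointing from $v_i$ to $v_{i+1}$. Then
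\[
L=\sum_i\langle v_{i+1}-v_i,\tau_i\rangle=\sum_i\langle v_i,\tau_{i-1}-\tau_i\rangle=\sum_i2\sin\phi_i\,\langle v_i,b_i\rangle.
\]
Together with \eqref{velocity}, this yields
\[
\mathcal J'+2L=-4\sum_i\frac{\phi_i-\sin\phi_i\cos\phi_i}{\cos\phi_i}\,\langle v_i,b_i\rangle.
\]
On $[0,\pi/2]$ we have
\[
0\le\phi-\sin\phi\cos\phi\le2\,(\sin\phi-\phi\cos\phi).
\]
Indeed, both functions vanish at $0$, and their derivatives are $2\sin^2\phi$ and $2\phi\sin\phi$. It follows that
\begin{equation}\label{J}
|\mathcal J'+2L|\le4\sum_i\varepsilon_i\,|v_i|.
\end{equation}
For $0\le t<T$, we write $z=T-t$ and define
\[
\Psi(t)=\int_0^t\mathcal I(t')\,dt'+\mathcal I(t)\,z-\big(\mathcal J(t)+4A(t)\big)\,\frac{z^2}2+L(t)\,z^3-\frac\pi2\,z^4.
\]
By \eqref{LI} and \eqref{J},
\[
\begin{split}
\Psi'&=z\,(\mathcal I'+\mathcal J+4A)-\frac{z^2}{2}\,(\mathcal J'+2L)+z^3\,(L'+2\pi)\\
&\le-z\sum_i\varepsilon_i\,\big(|v_i|-z\big)^2\le0.
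\end{split}
\]
Now $\Psi(0)$ is the right-hand side of \eqref{steiner}. By the coarea formula, $\Psi(t)$ converges to the left-hand side as $t$ goes to $T$.
\end{proof}

\subsection{Round sets}
For a set of area $\pi$, we denote its isoperimetric deficit by
\[
\delta=L-2\pi\ge0.
\]

\begin{prop}\label{prop:round}
Let $\Omega\in\mathcal K_N$ be such that $M\le23/10$. Then
\[
\mathcal J-\mathcal I\ge2\,r\,\delta.
\]
\end{prop}

\begin{proof}
All the integrals in this proof are taken over $[0,2\pi]$. We set $\eta=h-1$ and $y=h-r\ge0$. From \eqref{four} and $A=\pi$, we get
\begin{equation}\label{constraints}
\int\eta=\delta,\qquad\int(\eta'^2-\eta^2)=2\,\delta.
\end{equation}
Since $h^3-h^2=\eta+(1+h)\,\eta^2$, we also have
\[
\mathcal J-\mathcal I=\int(1+h)\,(\eta'^2-\eta^2)-\delta=(1+2r)\,\delta+\int y\,(y'^2-\eta^2).
\]
By Lemma \ref{lem:basic} and by symmetry, $y$ vanishes at $N$ equally spaced angles. The intervals between them have length at most $\pi$. Wirtinger's inequality for $y^{3/2}$ on these intervals gives $\int y\,y'^2\ge\frac49\int y^3$. Therefore
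\begin{equation}\label{reduction}
\mathcal J-\mathcal I-2\,r\,\delta\ge\delta-\int\left(y\,\eta^2-\frac49\,y^3\right).
\end{equation}

\smallskip\noindent
\emph{Step 1: a pointwise bound.} We claim that
\begin{equation}\label{pointwise}
y\,\eta^2-\frac49\,y^3\le\frac9{16}\,\eta^2.
\end{equation}
We may assume that $\eta\ne0$. The left-hand side then equals $|\eta|^3\,p(y/|\eta|)$, where the function $p(t)=t-\frac49t^3$ is decreasing for $t\ge1$. Since $\eta>-1$, there are three cases.

If $y<|\eta|$, then $\eta<0$, because $r\le1$. Thus $y+|\eta|=1-r<1$, so that $y<1/2$ and \eqref{pointwise} follows.

If $y\ge|\eta|$ and $|\eta|\le1$, the left-hand side is at most $p(1)\,|\eta|^3\le\frac59\,\eta^2$, which is enough.

If $\eta>1$, then $2<h\le M\le23/10$. By Lemma \ref{lem:basic}, we have $N=2$ and $r\le\pi/(2h)$. Since $h\,(6-h)\ge8>5\pi/2$, we obtain
\[
y\ge h-\frac{\pi}{2h}\ge h-\frac{6-h}{5}=\frac65\,\eta.
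\]
Hence the left-hand side is at most $p(6/5)\,\eta^3\le0.432\cdot1.3\,\eta^2=0.5616\,\eta^2$. As $9/16=0.5625$, the claim is proved.

\smallskip\noindent
\emph{Step 2: a bound on the perimeter.} We claim that $L\le11\pi/3$, that is, $\delta\le5\pi/3$. If $r\ge6/11$, this follows from $r\,L\le2\pi$. Otherwise, Lemma \ref{lem:basic} gives $N=2$ and
\[
L\le4\left(\frac{23}{10}+\frac6{11}\right)<11.4<\frac{11\pi}3.
\]

\smallskip\noindent
\emph{Step 3: conclusion.} By symmetry, $\eta$ has no Fourier modes of order $1$. Thus
\[
\int\eta'^2\ge4\left(\int\eta^2-\frac{\delta^2}{2\pi}\right).
\]
We combine this with \eqref{constraints} and Step 2, and we get
\[
\int\eta^2\le\frac23\left(1+\frac\delta\pi\right)\delta\le\frac{16}9\,\delta.
\]
In view of \eqref{pointwise}, the right-hand side of \eqref{reduction} is non-negative.
\end{proof}

\begin{cor}\label{cor:layer}
Let $\Omega\in\mathcal K_N$ be such that $M\le23/10$. Then $\mathcal I\ge2\pi$, with equality only if $\Omega=B$. Moreover, for $0\le T\le1$ we have
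\begin{equation}\label{layer}
\int_{\{d<T\}}|x|^2\,dx\le\int_{1-T}^1\Big[2\pi\,\varrho^3+(\mathcal I-2\pi)\,\varrho\Big]\,d\varrho.
\end{equation}
\end{cor}

\begin{proof}
The first assertion is the weighted isoperimetric inequality used in \cite{Br}. It follows from
\[
\mathcal I\ge\int_{\partial\Omega}|x|\,\langle x,\nu\rangle\,ds=3\int_\Omega|x|\,dx\ge3\int_B|x|\,dx=2\pi,
\]
where the last inequality is strict unless $\Omega=B$. The right-hand side of \eqref{layer} equals
\[
\mathcal I\,T-(\mathcal I+4\pi)\,\frac{T^2}2+2\pi\,T^3-\frac\pi2\,T^4.
\]
If we subtract from it the right-hand side of \eqref{steiner}, we are left with $\frac12T^2\,(\mathcal J-\mathcal I-2\,T\,\delta)$. For $T\le r$ this is non-negative by Proposition \ref{prop:round}, and so \eqref{layer} holds. For $r\le T\le1$, the left-hand side of \eqref{layer} is constant, while the right-hand side increases.
\end{proof}

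\subsection{Elongated sets}
If $\Omega\in\mathcal K_N$ and $M>23/10$, then $N=2$ by Lemma \ref{lem:basic}. Up to a rotation, we can suppose that $(0,\pm r)\in\partial\Omega$, so that $\Omega\subset\{|x_2|<r\}$. Let $\ell=\sup_\Omega x_1$. We have $r\le\pi/4.6<0.7$ and $\ell^2\ge M^2-r^2>4.8$. Thus
\begin{equation}\label{position}
\Omega\in\mathcal K_2,\qquad\Omega\subset\{|x_2|<r\},\qquad r<0.7,\qquad\ell>2.19.
\end{equation}
We set $W(x_1)=\sinh^2x_1$, and we also regard $W$ as a function on $\mathbb R^2$.

\begin{prop}\label{prop:long}
Let $P$ be a polygon satisfying \eqref{position} and let $0\le t<r$. Then the vertices $v_i$ and the exterior angles $2\phi_i$ of $P_t$ satisfy
\[
\sum_i2\phi_i\,W(v_i)\ge\frac32\int_{\partial P_t}W\,ds-1.
\]
\end{prop}

\begin{proof}
The polygon $P_t$ is centrally symmetric. It lies in the strip $\{|x_2|<r-t\}$ and touches its sides at $(0,\pm(r-t))$. Let $\ell_t=\sup_{P_t}x_1$, and let $w_t(\xi)$ be the length of the chord $P_t\cap\{x_1=\xi\}$.

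We work on the right half $\Gamma=\partial P_t\cap\{x_1>0\}$. It consists of two arcs, which join the points $(0,\pm(r-t))$ to a point with $x_1=\ell_t$. Let $\gamma$ be the angle between $\nu$ and $(1,0)$. Along each arc, $\gamma$ takes values in $[0,\pi/2]$ and is non-increasing, and $dx_1=\sin\gamma\,ds$. Since $W(0)=0$, a summation by parts on each arc gives
\begin{equation}\label{parts}
\sum_{v_i\in\Gamma}2\phi_i\,W(v_i)=\int_\Gamma W'\,\gamma\sin\gamma\,ds.
\end{equation}
We will also use
\begin{equation}\label{identities}
\int_\Gamma W'\sin\gamma\,ds=2\,W(\ell_t),\qquad\int_\Gamma W\cos\gamma\,ds=\int_0^{\ell_t}W'\,w_t\,d\xi,\qquad\int_\Gamma\cos\gamma\,ds\le2r.
\end{equation}
The second identity is the divergence theorem on $P_t\cap\{x_1>0\}$.

By Lemma \ref{lem:summand}, we have $w_t(\xi)\le w_0(\xi+\ell-\ell_t)$. The function $w_0$ is even and concave, hence non-increasing on $[0,\ell]$. Its integral over this interval is $\pi/2$. On the other hand, $\xi\mapsto W'((\xi-\ell+\ell_t)_+)$ is non-decreasing. Chebyshev's integral inequality then gives
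\begin{equation}\label{cheb}
\int_0^{\ell_t}W'\,w_t\,d\xi\le\int_0^\ell W'\big((\xi-\ell+\ell_t)_+\big)\,w_0(\xi)\,d\xi\le\frac{\pi}{2\ell}\,W(\ell_t).
\end{equation}

By Lemma \ref{lem:trig} in the Appendix, we have
\[
2\gamma\sin\gamma\ge\frac32+\frac85\sin\gamma-\frac{11}5\cos\gamma\ge\frac85\sin\gamma-\frac7{10}\cos\gamma.
\]
On $\Gamma$ we can write $W'=2W+g$, where $g=1-e^{-2x_1}\in[0,1]$. We multiply the first lower bound by $W$ and the second one by $g/2$. Adding up, we find
\[
W'\,\gamma\sin\gamma\ge\frac32\,W+\frac45\,W'\sin\gamma-\frac{11}5\,W\cos\gamma-\frac7{20}\cos\gamma.
\]
We integrate over $\Gamma$ and use \eqref{parts}, \eqref{identities} and \eqref{cheb}. This yields
\[
\sum_{v_i\in\Gamma}2\phi_i\,W(v_i)\ge\frac32\int_\Gamma W\,ds+\left(\frac85-\frac{11\pi}{10\,\ell}\right)W(\ell_t)-\frac7{10}\,r.
\]
The coefficient of $W(\ell_t)$ is positive, because $\ell>2.19>11\pi/16$. Moreover, $7r/10<1/2$. By symmetry, we conclude by doubling this inequality.
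\end{proof}

\section{Proofs of the main results}\label{sec:proof}

With $\sigma$ and $k$ as in Section \ref{sec:disk}, we define
\[
\mathcal Q_\Omega(\varphi)=\int_\Omega|\nabla\varphi|^2\,dx+k^2\int_\Omega\varphi^2\,dx-\sigma\int_{\partial\Omega}\varphi^2\,ds,\qquad\varphi\in W^{1,2}(\Omega).
\]

\begin{lem}\label{lem:test}
Let $\Omega\in\mathcal K_N$ and let $\mathcal R$ be the rotation of angle $2\pi/N$. Suppose that $\varphi\in W^{1,2}(\Omega)$ satisfies
\[
\sum_{j=0}^{N-1}\varphi\circ\mathcal R^j=0\qquad\text{and}\qquad\mathcal Q_\Omega(\varphi)<0.
\]
Then $\lambda_2(\Omega;-\sigma)<\lambda_2(B;-\sigma)$.
\end{lem}

\begin{proof}
The first eigenvalue is simple and has a positive eigenfunction. This eigenfunction is therefore invariant under $\mathcal R$, and so it is orthogonal to $\varphi$ in $L^2(\Omega)$. Hence $\lambda_2(\Omega;-\sigma)$ does not exceed the Rayleigh quotient of $\varphi$, which is less than $-k^2$. We conclude by \eqref{disk}.
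\end{proof}

\begin{prop}[Round sets]\label{prop:testround}
Let $\sigma>1$ and let $\Omega\in\mathcal K_N$ be such that $M\le23/10$. With $f$ as in Lemma \ref{lem:profile}, set $\varphi_i(x)=x_i\,f(1-d(x))$ for $i=1,2$. Then
\[
\mathcal Q_\Omega(\varphi_1)+\mathcal Q_\Omega(\varphi_2)\le-f(0)^2\,(\mathcal I-2\pi).
\]
\end{prop}

\begin{proof}
Since $d\le1$, the function $F=f(1-d)$ is well-defined and Lipschitz. It equals $1$ on $\partial\Omega$. Almost everywhere in $\Omega$, we have
\[
|\nabla\varphi_1|^2+|\nabla\varphi_2|^2=|x|^2\,|\nabla F|^2+\operatorname{div}(F^2\,x).
\]
The last term has integral $2|\Omega|=2\pi$. Thus
\begin{equation}\label{sum}
\mathcal Q_\Omega(\varphi_1)+\mathcal Q_\Omega(\varphi_2)=2\pi+\int_\Omega E(1-d)\,|x|^2\,dx-\sigma\,\mathcal I.
\end{equation}
For $0\le t<1$, we can write
\[
E(1-t)=E(0)+\int_0^1E'(1-T)\,\mathbf 1_{\{t<T\}}\,dT.
\]
Here $E(0)$ and $E'$ are non-negative. We can thus superpose the inequalities \eqref{layer}, and by Lemma \ref{lem:profile} we get
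\[
\begin{split}
\int_\Omega E(1-d)\,|x|^2\,dx&\le\int_0^1E(\varrho)\,\Big[2\pi\,\varrho^3+(\mathcal I-2\pi)\,\varrho\Big]\,d\varrho\\
&=2\pi\,(\sigma-1)+(\mathcal I-2\pi)\,\big(\sigma-f(0)^2\big).
\end{split}
\]
It only remains to insert this in \eqref{sum}.
\end{proof}

\begin{prop}[Elongated sets]\label{prop:testlong}
Let $\sigma\ge3/2$ and let $\Omega$ satisfy \eqref{position}. Then the function $\varphi(x)=e^{-\sigma d(x)}\sinh x_1$ satisfies
\[
\mathcal Q_\Omega(\varphi)\le-\frac14.
\]
\end{prop}

\begin{proof}
We first reduce to polygons. We approximate $\Omega$ from outside by centrally symmetric convex polygons contained in $\{|x_2|<r\}$, and we rescale them to have area $\pi$. They eventually satisfy \eqref{position}. Their distance functions are concave and converge locally uniformly in $\Omega$, so that the gradients converge boundedly almost everywhere. Hence the corresponding values of $\mathcal Q$ converge to $\mathcal Q_\Omega(\varphi)$.

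Let then $\Omega$ be a polygon. For $0\le t<r$ we set
\[
H(t)=\int_{\partial\Omega_t}W\,ds,\qquad G(t)=\int_{\partial\Omega_t}\langle\nabla W,\nu\rangle\,ds,
\]
and we denote by $L(t)$ the perimeter of $\Omega_t$. For a function $g$ on $[0,r)$, we write
\[
\widehat g=\int_0^re^{-2\sigma t}\,g(t)\,dt.
\]
Observe that $\widehat L\le|\Omega|=\pi$.

We estimate the quantity $X=(2\sigma+\frac32)\,\widehat H+\widehat G$ in two ways. By \eqref{evolution}, Proposition \ref{prop:long} and the inequality $\tan\phi_i\ge\phi_i$, we have $-H'\ge G+\frac32H-1$. Thus
\begin{equation}\label{X1}
H(0)\ge\int_0^re^{-2\sigma t}\,(2\sigma H-H')\,dt\ge X-\frac1{2\sigma}.
\end{equation}
On the other hand, $|\nabla W|\le2W+1$, which gives $G\le2H+L$. Since $\sigma\ge3/2$, we obtain
\begin{equation}\label{X2}
X\le\left(2\sigma+\frac72\right)\widehat H+\pi\le(3\sigma+2)\,\widehat H+\pi.
\end{equation}

We now compute the energy. Almost everywhere, we have
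\[
|\nabla\varphi|^2+k^2\varphi^2=e^{-2\sigma d}\,\Big[1+(1+\sigma^2+k^2)\,W-\sigma\,\langle\nabla W,\nabla d\rangle\Big],
\]
and $-\nabla d$ is the outer normal of the level sets of $d$. By the coarea formula,
\[
\mathcal Q_\Omega(\varphi)=\widehat L+(1+\sigma^2+k^2)\,\widehat H+\sigma\,\widehat G-\sigma\,H(0).
\]
Lemma \ref{lem:riccati} can be written as
\[
1+\sigma^2+k^2<\sigma\left(2\sigma+\frac32\right)-\frac{3\sigma+2}{8}.
\]
We use this, then \eqref{X2} and finally \eqref{X1}. We get
\[
\begin{split}
\mathcal Q_\Omega(\varphi)&\le\pi+\sigma\,\big(X-H(0)\big)-\frac{X-\pi}8\\
&=\frac{9\pi}8+\left(\sigma-\frac18\right)\big(X-H(0)\big)-\frac{H(0)}8\le\frac{9\pi+4-H(0)}8.
\end{split}
\]
To conclude, observe that $9\pi+4<33$, while $\ell>2.19$ gives
\[
H(0)\ge4\int_0^\ell\sinh^2\xi\,d\xi=\sinh(2\ell)-2\ell>35.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equality clearly holds for disks. By scaling, it is enough to prove the strict inequality for $\Omega\in\mathcal K_N$ with $\Omega\ne B$. If $-3/2\le\alpha\le0$, this is Theorem \ref{thm:FL}. We thus take $\sigma=-\alpha>3/2$.

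Suppose that $M\le23/10$. By Corollary \ref{cor:layer} we have $\mathcal I>2\pi$. Hence one of the two functions $\varphi_i$ of Proposition \ref{prop:testround} satisfies $\mathcal Q_\Omega(\varphi_i)<0$. Since $d$ is invariant under $\mathcal R$ and $\sum_j\mathcal R^jx=0$, Lemma \ref{lem:test} applies.

Suppose that $M>23/10$. Then $N=2$, and after a rotation \eqref{position} holds. The function $\varphi$ of Proposition \ref{prop:testlong} satisfies $\varphi(-x)=-\varphi(x)$ and $\mathcal Q_\Omega(\varphi)<0$. We conclude again by Lemma \ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:steklov}]
By scaling, we can take $R=1$. Separation of variables gives $\sigma_2(B;k)=s_1(k)=\sigma$. If $\Omega$ is not a disk, then $\lambda_2(\Omega;-\sigma)<-k^2$ by Theorem \ref{thm:main}. Hence $\mathcal Q_\Omega$ is negative definite on the span of the first two Robin eigenfunctions. In particular, no non-zero element of this span has zero trace. The min-max principle now gives $\sigma_2(\Omega;k)<\sigma$.
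\end{proof}

\begin{rem}[The third eigenvalue]
Let $\Omega\in\mathcal K_N$ with $N\ge3$ and $\Omega\ne B$. Then $M\le2$, and so Proposition \ref{prop:testround} applies. The restriction of $\mathcal Q_\Omega$ to the span of $\varphi_1$ and $\varphi_2$ is invariant under a rotation of order $N\ge3$. Its matrix is thus a multiple of the identity, and it is negative definite. Since this span is orthogonal to the first eigenfunction, we also obtain
\[
\lambda_3(\Omega;\alpha)<\lambda_3(B;\alpha),\qquad\text{for every }\alpha<-1.
\]
\end{rem}

\appendix

\section{A trigonometric inequality}

\begin{lem}\label{lem:trig}
For $0\le\gamma\le\pi/2$, we have
\[
2\gamma\sin\gamma\ge\frac32+\frac85\sin\gamma-\frac{11}5\cos\gamma.
\]
\end{lem}

\begin{proof}
The cosine is concave on $[0,\pi/2]$. Thus $\cos\gamma+(\gamma-\gamma_0)\sin\gamma\ge\cos\gamma_0$ for every $\gamma_0$ in this interval. It is then enough to find $\gamma_0$ such that
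\[
2\cos\gamma_0+\left(2\gamma_0-\frac85\right)\sin\gamma+\frac15\cos\gamma\ge\frac32.
\]
If $0\le\gamma\le1$, we take $\gamma_0=4/5$. Since $\cos(4/5)>0.6967$ and $\cos1>0.54$, the left-hand side exceeds $1.501$.

If $1\le\gamma\le\pi/2$, we take $\gamma_0=6/5$. The function $\frac45\sin\gamma+\frac15\cos\gamma$ is concave. It exceeds $0.78$ at both endpoints, since $\sin1>0.84$ and $\cos1>0.54$. As $\cos(6/5)>0.362$, the left-hand side exceeds $1.504$.
\end{proof}

\end{document}
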